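\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}
\usepackage[bookmarksnumbered,colorlinks]{hyperref}

\newcommand{\de}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\lt}{\mathfrak{t}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Wiedersehen Randers metrics]%
{On wiedersehen Randers metrics and applications to the rigidity of
de Sitter spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C22, 53C24, 53C50, 53C60}

\keywords{Randers metrics, wiedersehen manifolds, Katok metrics, stationary
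Lorentzian manifolds, light rays, de Sitter spacetime}

\begin{document}

\begin{abstract}
We study Randers metrics whose geodesics issuing from any point $x$ all meet
again at a point $\sigma(x)$, without assuming that the antipodal map $\sigma$
is an involution. We first show that, in every dimension, such a metric is a
Katok metric if it has isotropic S-curvature. As a consequence, a conformally
stationary, asymptotically de Sitter spacetime whose light rays refocus at
future infinity is conformal to de Sitter spacetime. This removes the
involution hypothesis from a theorem of Sandhu, Sanzeni and Woolgar. We then
drop the assumption on the S-curvature, and prove that the metric is a Katok
metric up to an exact form whenever the lengths of its closed geodesics satisfy
a non-resonance condition. The case where neither assumption holds is left
open.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
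Blaschke asked whether the round sphere is the only Riemannian manifold on
which the geodesics leaving any point stay minimizing until they all meet
again. The affirmative answer is due to Green \cite{Green63} for surfaces, and
to Berger, Kazdan, Weinstein and Yang in higher dimensions (see
\cite[Appendices D and E]{Besse78}, \cite{Weinst74}, \cite{Yang80}). Nothing of
the kind holds for general Finsler metrics, as Bryant's spheres of constant
flag curvature show \cite{Bryant02}. Randers metrics lie between these two
classes, and they describe the light rays of stationary spacetimes. For this
reason the question has lately appeared in General Relativity: Paternain and
Woolgar \cite{PatWoo26} and Sandhu, Sanzeni and Woolgar \cite{SaSaWo26} ask
whether anti-de Sitter and de Sitter spacetimes can be recognized, up to a
conformal factor, from the refocusing of light at infinity.

Let us fix the notation; the background can be found in
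\cite{BaChSh00,BaRoSh04}. Throughout, $M$ is a connected manifold of dimension
$n\geq 2$ and all data are smooth. A {\em Randers metric} on $M$ is a Finsler
metric $F=\alpha+\beta$, where $\alpha$ is the norm of a Riemannian metric and
$\beta$ is a one-form with $\|\beta\|_\alpha<1$. Equivalently, there are a
Riemannian metric $h$ and a vector field $W$ with $|W|_h<1$ such that
\[
F(v)=1\quad\Longleftrightarrow\quad |v-W|_h=1 .
\]
The pair $(h,W)$ is the {\em Zermelo data} of $F$, and $W$ is the {\em wind}.
The dual norm is
\begin{equation}\label{dual}
F^*(p)=|p|_h+p(W).
\end{equation}
We write $\dist$ for the distance of $F$, which need not be symmetric.
Geodesics have unit speed unless otherwise stated.

\begin{remark}\label{isometries}
An isometry of $F$ preserves $\alpha$ and $\beta$, which are the even and the
odd part of $F$. It also preserves $h$ and $W$, which are the shape and the
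center of the unit spheres. In particular, if $M$ is closed, the isometries of
$F$ form a compact Lie group.
\end{remark}

We shall view the geodesic flow $\varphi_t$ of a Finsler metric on the cosphere
bundle $\Sigma=\{F^*=1\}\subset T^*M$, with projection
$\pr\colon\Sigma\to M$. The tautological form $\lambda$ is a contact form on
$\Sigma$. The generator $X$ of $\varphi_t$ is its Reeb field, and it preserves
the volume form $\de\mu=\lambda\wedge(\de\lambda)^{n-1}$. An isometry $\chi$
lifts to a map $\chi_*$ of $\Sigma$ preserving $\lambda$. A Killing field $Z$
lifts to a vector field $\hat Z$ on $\Sigma$, and the function
$J_Z(p)=p(Z)$ satisfies
\begin{equation}\label{moment}
\lambda(\hat Z)=J_Z,\qquad \de\lambda(\hat Z,\cdot)=-\de J_Z,\qquad XJ_Z=0.
\end{equation}

\begin{definition}\label{wied}
A Finsler metric on $M$ is {\em wiedersehen} if there is a map
$\sigma\colon M\to M$, the {\em antipodal map}, such that for every $x\in M$ we
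have $\dist(x,\sigma(x))=\pi$, and every geodesic $\gamma$ with $\gamma(0)=x$
is defined on $[0,\pi]$ and satisfies $\gamma(\pi)=\sigma(x)$.
\end{definition}

With this normalization, the classical theorem recalled above says that
{\em a wiedersehen Riemannian manifold is isometric to the unit round sphere}.
The model examples in the Randers class are the {\em Katok metrics}
\cite{Katok73,Ziller83}, for which $h$ is the unit round metric of $S^n$ and
$W$ is a Killing field of $h$. Their antipodal map is
$\sigma(x)=-\psi_\pi(x)$, where $\psi_t$ is the flow of $W$. It is an
involution only if $W=0$, and in general it has infinite order. The Randers
version of Blaschke's problem asks whether, up to the addition of an exact
form, there are no other examples.

The closest earlier result is \cite[Theorem 1.5]{SaSaWo26}, which is stated for
spacetimes and assumes that $\sigma$ is an involution. This assumption is what
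allows one to compare a geodesic with its reverse, as in \cite{PatWoo26}. It
excludes every non-Riemannian Katok metric, and so it excludes de Sitter
spacetime itself when this is described by a rotating conformal Killing field.

In this paper we deal with antipodal maps that are not involutions. Our method
is to find a Killing field of $F$ that undoes $\sigma^2$, and to use it to
change the timelike Killing field of the associated spacetime. After some
general facts in Section~\ref{sec:antipodal}, we prove in
Section~\ref{sec:cohom} a vanishing theorem for the cohomological equation of a
wiedersehen flow. It implies that a conformal wind is automatically a Killing
field. We deduce that the wiedersehen Randers metrics with isotropic
S-curvature are exactly the Katok metrics (Theorem~\ref{isotropic}), and that
the involution hypothesis of \cite{SaSaWo26} is unnecessary
(Theorem~\ref{desitter}). For an arbitrary wind, we construct the Killing field
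from the closure of the group generated by $\sigma$. This solves the Randers
version of Blaschke's problem, in every dimension, for all metrics whose length
spectrum is non-resonant (Theorem~\ref{nonresonant}). We do not solve it in
full: resonant metrics whose wind is not conformal are not covered, see
Remark~\ref{open}.

\section{The antipodal map in Finsler Geometry}\label{sec:antipodal}
In this section and in the next one, $F$ is a wiedersehen Finsler metric. It is
assumed to be of Randers type only in Proposition~\ref{involutive}.

\begin{lemma}\label{basic}
The manifold $M$ is homeomorphic to $S^n$. For all $x,y\in M$ we have
$\dist(x,y)\leq\pi$, with equality only if $y=\sigma(x)$. The map $\sigma$ is
an isometry of $F$, and
\begin{equation}\label{halfperiod}
\varphi_\pi=\sigma_* .
\end{equation}
\end{lemma}
\begin{proof}
A geodesic can be continued for a time $\pi$ from each of its points. Hence $F$
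is forward complete, and any point is joined to any other by a minimizing
geodesic \cite[\S 6.6]{BaChSh00}. All geodesics from $x$ minimize on $[0,\pi]$.
None of them minimizes on a longer interval, because another minimizing
geodesic reaches $\sigma(x)$ with a different velocity. This gives the claim on
the distance, and also the identity
\begin{equation}\label{sum}
\dist(x,y)+\dist(y,\sigma(x))=\pi\qquad\text{for all }x,y\in M.
\end{equation}
Two distinct geodesics from $x$ cannot meet before time $\pi$, since they keep
minimizing up to that time. Thus $\exp_x$ induces a continuous bijection onto
$M$ from the closed ball of radius $\pi$ with its boundary collapsed to a
point, and $M$ is homeomorphic to $S^n$.

Using \eqref{sum} twice, we get
\[
\dist(\sigma(y),\sigma(x))=\pi-\dist(x,\sigma(y))=\dist(y,x).
\]
The map $\sigma$ is smooth, because locally $\sigma(x)=\exp_x(\pi v(x))$ for
any smooth unit vector field $v$. Therefore $\sigma^*F=F$. Being an injective
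immersion of a closed connected manifold into itself, $\sigma$ is a
diffeomorphism. Finally, $\gamma(t+\pi)=\sigma(\gamma(t))$ for every geodesic
$\gamma$ and every $t$, which is \eqref{halfperiod}.
\end{proof}

By the {\em length} $L(\gamma)$ of a closed geodesic we always mean its least
period. Note that $L(\gamma)>\pi$, as $\gamma$ is injective on $[0,\pi]$. The
next lemma uses the classical argument with the displacement function of an
isometry.

\begin{lemma}\label{short}
If $\sigma^2\neq\id$, then $\varphi_L$ has a fixed point for some
$L\in(\pi,2\pi)$.
\end{lemma}
\begin{proof}
Let $s=\min_x\dist(\sigma(x),x)$. Since $\sigma$ has no fixed points, $s>0$. By
Lemma~\ref{basic}, $s\leq\pi$, and equality would imply $\sigma^2=\id$. So
$s<\pi$. Let $x$ realize the minimum, and let $c\colon[0,s]\to M$ be a
minimizing geodesic from $\sigma(x)$ to $x$. Then $\sigma^{-1}\circ c$ starts
at $x$. Put $y=c(s/2)$. The second half of $c$, followed by the first half of
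$\sigma^{-1}\circ c$, is a path of length $s$ from $y$ to $\sigma^{-1}(y)$. By
the choice of $s$ this path is minimizing, so it has no corner at $x$. Hence
the extension of $c$ to $\R$ satisfies $c(t+s)=\sigma^{-1}(c(t))$ for all $t$.
Together with \eqref{halfperiod}, this gives $c(t+s+\pi)=c(t)$.
\end{proof}

Let $G$ be a compact abelian group of isometries of $F$ containing $\sigma$.
Let $T$ be its identity component and $\lt$ the Lie algebra of $T$, regarded as
a space of Killing fields. We call {\em axis} a closed orbit of $X$ in $\Sigma$
that is invariant under $T$. By \eqref{moment}, along an axis $J_Z$ is constant
and
\begin{equation}\label{axis}
\hat Z=J_ZX\qquad\text{for all }Z\in\lt.
\end{equation}
We find axes among the critical points of the functions $J_Z$, as is customary
for K-contact manifolds (cf.\ \cite{BanRuk95}).

\begin{lemma}\label{axes}
Let $L\geq0$ and assume that the fixed point set $N\subset\Sigma$ of
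$\varphi_L$ is not empty. Then $N$ contains an axis. Moreover, for every
$Z\in\lt$, the minimum of $J_Z$ on $N$ is equal to the infimum of its values on
the axes contained in $N$.
\end{lemma}
\begin{proof}
By \eqref{halfperiod}, the action $(t,\chi)\cdot p=\varphi_t(\chi_*p)$ of
$\R\times G$ on $\Sigma$ descends to the quotient $\Gamma$ of $\R\times G$ by
the subgroup generated by $(\pi,\sigma^{-1})$. This is a compact abelian Lie
group with Lie algebra $\R\oplus\lt$, and it preserves $\lambda$. Hence $N$ is
a compact $\Gamma$-invariant submanifold. For $p\in N$, the space $T_pN$ is the
sum of $\R X(p)$ and of the subspace of $\ker\lambda_p$ fixed by
$\de\varphi_L$. This subspace is symplectic, because $\de\varphi_L$ preserves
both $\de\lambda$ and an inner product. So the kernel of $\de\lambda$ on $T_pN$
is $\R X(p)$.

The action of $\Gamma$ has finitely many isotropy subalgebras. None of them
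contains $\R\oplus0$, since $X$ has no zeros. Thus each of them projects
injectively into $\lt$, and it projects onto $\lt$ exactly when it has
codimension one. Call $Z\in\lt$ generic if it lies in none of the projections
that are proper subspaces. Generic elements are dense in $\lt$.

Let $Z$ be generic and let $p$ be a minimum point of $J_Z$ on $N$. As $\hat Z$
is tangent to $N$, \eqref{moment} shows that $\hat Z(p)$ is a multiple of
$X(p)$. So $Z$ lies in the projection of the isotropy subalgebra of $p$, which
therefore has codimension one. Then $\Gamma\cdot p$ is a compact
one-dimensional manifold, and its component through $p$ is an axis contained in
$N$. This proves the lemma for generic $Z$. The general case follows by
approximation, because $J_{Z'}\to J_Z$ uniformly as $Z'\to Z$.
\end{proof}

We close the section with the involutive case. The argument is the one of
\cite{PatWoo26,SaSaWo26}; we include it because we need the conclusion in the
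following form.

\begin{proposition}\label{involutive}
Let $F=\alpha+\beta$ be a wiedersehen Randers metric with $\sigma^2=\id$. Then
$(M,\alpha)$ is the unit round sphere and $\beta$ is exact.
\end{proposition}
\begin{proof}
For $p\in\Sigma$, let $\gamma_p(t)=\pr(\varphi_t(p))$, $t\in[0,\pi]$, and let
$b(p)=\int_{\gamma_p}\beta$. The reverse of $\gamma_p$ has length $\pi-2b(p)$.
It joins a point to its antipode, because $\sigma^2=\id$. Hence $b\leq0$.

On the other hand,
$(\pr^*\beta)(X)\,\de\mu=\pr^*\beta\wedge(\de\lambda)^{n-1}$. By the invariance
of $\mu$ and Stokes' theorem,
\[
\int_\Sigma b\,\de\mu=\pi\int_\Sigma\pr^*\beta\wedge(\de\lambda)^{n-1}
=\pi\int_{\{F^*\leq1\}}\pr^*\de\beta\wedge(\de\lambda)^{n-1}=0,
\]
since each term of the last integrand contains $n+1$ one-forms pulled back from
$M$. So $b\equiv0$. The reverse of every $\gamma_p$ is then minimizing, and
hence it is a geodesic up to parametrization.

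When parametrized by $\alpha$-arclength, the geodesics of $F$ solve
$\nabla^\alpha_{\dot c}\dot c=B(\dot c)$, where $B$ is the skew-symmetric
endomorphism associated with $\de\beta$. Reversing the parameter changes the
sign of the right-hand side only. Thus $B=0$, and $\beta$ is exact by
Lemma~\ref{basic}. Consequently $\alpha$ and $F$ have the same geodesics and
the same minimizing curves, up to parametrization, and the $\alpha$-length of
$\gamma_p$ is $\pi-b(p)=\pi$. So $\alpha$ is a wiedersehen Riemannian metric,
and it is round.
\end{proof}

\section{On the cohomological equation for the geodesic flow}\label{sec:cohom}
We now show that a non-zero function on $M$ cannot be the derivative, along the
geodesic flow, of a $\sigma_*$-invariant function on $\Sigma$. Results of this
kind are usually proved through a Pestov identity, in the absence of conjugate
points (see \cite{DaiPat08} for Finsler metrics). Here every geodesic has
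conjugate points. What we use instead is that every curve from a point to its
antipode has length at least $\pi$. We combine this with a perturbation by
contact transformations, in the spirit of \cite{AlvBal14}.

\begin{theorem}\label{cohom}
Let $F$ be a wiedersehen Finsler metric. Assume that $u\in C^\infty(\Sigma)$
and $\rho\in C^\infty(M)$ satisfy
\[
u\circ\sigma_*=u,\qquad Xu=\rho\circ\pr .
\]
Then $\rho=0$.
\end{theorem}
\begin{proof}
For $H\in C^\infty(\Sigma)$, let $Y_H$ be the contact vector field with
$\lambda(Y_H)=H$. It satisfies $\Lie_{Y_H}\lambda=(XH)\lambda$. Extend $H$ to
$T^*M\setminus0$ as a positively homogeneous function of degree zero. Then
$Y_H$ is the radial projection to $\Sigma$ of the Hamiltonian field of $HF^*$,
so that
\[
\de\pr(Y_H(p))=H(p)\,v+\partial_pH,\qquad v=\partial_pF^* .
\]
Here $F(v)=1$, the fiber derivative of $F$ at $v$ is $p$, and
$p(\partial_pH)=0$ by Euler's theorem. Fix an auxiliary norm on $TM$. By
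Taylor's formula,
\begin{equation}\label{taylor}
F\big(\de\pr(Y_H)\big)=H+O\big(|\partial_pH|^2\big),
\end{equation}
uniformly on $\Sigma$ for $H$ in a $C^1$ neighborhood of the constant $1$.

Let $\theta_\eps$ be the flow of $Y_u$. It commutes with $\sigma_*$, because
$\sigma_*$ preserves $\lambda$ and $u$. Writing $\rho$ for $\rho\circ\pr$, we
have
\[
\theta_\eps^*\lambda=e^{g_\eps}\lambda,\qquad
g_\eps=\eps\rho+O(\eps^2)\quad\text{in }C^1(\Sigma).
\]
The push-forward of $X$ by $\theta_\eps$ is a contact vector field. Its contact
Hamiltonian is
\[
H_\eps=e^{g_\eps}\circ\theta_\eps^{-1}=1+\eps\rho+O(\eps^2)
\quad\text{in }C^1(\Sigma).
\]
Since $\rho$ is constant on the fibers, $\partial_pH_\eps=O(\eps^2)$. Hence
\eqref{taylor} gives
\begin{equation}\label{speed}
F\big(\de(\pr\circ\theta_\eps)(X(p))\big)=e^{g_\eps(p)}+O(\eps^4),
\end{equation}
uniformly in $p\in\Sigma$.

Now consider the curve $t\in[0,\pi]\mapsto\pr(\theta_\eps(\varphi_t(p)))$. By
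\eqref{halfperiod}, it joins $y=\pr(\theta_\eps(p))$ to $\sigma(y)$, so its
length is at least $\pi$. By \eqref{speed},
\[
\int_0^\pi e^{g_\eps(\varphi_t(p))}\,\de t\geq\pi-O(\eps^4).
\]
Integrating in $p$, and using the invariance of $\mu$, we obtain
\begin{equation}\label{lower}
\int_\Sigma\big(e^{g_\eps}-1\big)\de\mu\geq-O(\eps^4).
\end{equation}
On the other hand $\theta_\eps^*\de\mu=e^{ng_\eps}\de\mu$, and therefore
$\int_\Sigma(e^{ng_\eps}-1)\de\mu=0$. It follows that
\begin{align*}
\int_\Sigma\big(e^{g_\eps}-1\big)\de\mu
&=\int_\Sigma\Big(e^{g_\eps}-1-\frac{e^{ng_\eps}-1}{n}\Big)\de\mu\\
&=-\frac{n-1}{2}\,\eps^2\int_\Sigma\rho^2\,\de\mu+O(\eps^3).
\end{align*}
As $n\geq2$, this is compatible with \eqref{lower} for small $\eps$ only if
$\rho=0$.
\end{proof}

\section{Rigidity of wiedersehen Fermat metrics}\label{sec:rigidity}
In this section we prove the rigidity theorems. We first translate the
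wiedersehen property into Lorentzian terms, where a change of the Killing field
becomes a change of coordinates. Then we consider conformal winds, and finally
arbitrary ones.

\subsection{Change of the Killing field}
Given Zermelo data $(h,W)$, consider on $\R\times M$ the standard stationary
metric
\begin{equation}\label{spacetime}
g_{h,W}=-\de t^2+h(\de x-W\de t,\de x-W\de t),
\end{equation}
time oriented by $\partial_t$. Every standard stationary metric is conformal to
one of this form. The future-pointing lightlike vectors are the vectors
$(F(v),v)$ with $v\neq0$, where $F$ is the Randers metric with data $(h,W)$.
Thus $F$ is the {\em Fermat metric} of \eqref{spacetime}. We need Fermat's
principle as proved in \cite[\S 4]{CaJaMa11}: {\em up to parametrization, the
future-pointing lightlike geodesics of $g_{h,W}$ are the curves
$s\mapsto(t_0+s,\gamma(s))$, where $\gamma$ is a unit speed geodesic of $F$.}

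A curve $(t(s),x(s))$ is timelike and future-pointing if and only if
$\dot t>F(\dot x)$. Hence $(\pi,y)$ is in the chronological future $I^+(0,x)$
if and only if $\dist(x,y)<\pi$. Therefore $F$ is wiedersehen, with antipodal
map $\sigma$, if and only if for every $x\in M$
\begin{equation}\label{focus}
\begin{gathered}
\text{all future light rays from $(0,x)$ reach $(\pi,\sigma(x))$,}\\
\text{and }(\pi,\sigma(x))\notin I^+(0,x).
\end{gathered}
\end{equation}
The following construction goes back to Katok \cite{Katok73}; see also
\cite{FouMat18}, and \cite{GHWW09} for its meaning in the spacetime.

\begin{lemma}\label{change}
Let $F$ be a wiedersehen Randers metric with data $(h,W)$. Let $Z$ be a Killing
field of $F$, with flow $\psi_t$, such that $1+J_Z>0$ on $\Sigma$. Then
$(h,W+Z)$ is the Zermelo data of a Randers metric $\tilde F$, and
\begin{itemize}
\item[(1)] $\Psi(t,x)=(t,\psi_t(x))$ is an isometry from $g_{h,W}$ to
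$g_{h,W+Z}$;
\item[(2)] $\tilde F$ is wiedersehen, with antipodal map
$\tilde\sigma=\psi_\pi\circ\sigma$;
\item[(3)] if the two cosphere bundles are identified by radial projection, the
geodesic flow of $\tilde F$ is generated by $\tilde X=X+\hat Z$.
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{dual}, the hypothesis says that $|p|_h+p(W+Z)>0$ for all $p\neq0$,
that is, $|W+Z|_h<1$. By Remark~\ref{isometries}, $\psi_t$ preserves $h$ and
$W$. So $\Psi$ pulls $\de x-(W+Z)\de t$ back to $\de\psi_t(\de x-W\de t)$,
which gives (1). Since $\Psi$ preserves $t$ and fixes the slice $t=0$
pointwise, (2) follows from \eqref{focus}. Finally $\tilde F^*(p)=F^*(p)+p(Z)$,
and the Hamiltonian fields of these homogeneous functions project to the space
of rays of $T^*M$. This gives (3).
\end{proof}

\subsection{Conformal winds and de Sitter spacetime}
A Randers metric has isotropic S-curvature, with respect to the
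Busemann--Hausdorff volume, if and only if its wind is a conformal vector field
of $h$ \cite{Xing05}. We use only the latter property.

\begin{theorem}\label{isotropic}
Let $F$ be a wiedersehen Randers metric with data $(h,W)$, and assume that
$\Lie_Wh=2\rho h$ for some function $\rho$. Then $(M,h)$ is the unit round
sphere and $W$ is a Killing field of $h$. In other words, $F$ is a Katok
metric.
\end{theorem}
\begin{proof}
Define $u(p)=\log|p|_h$ on $\Sigma$. By Lemma~\ref{basic} and
Remark~\ref{isometries}, $\sigma$ preserves $h$, so $u\circ\sigma_*=u$. By
\eqref{dual}, $X$ is the restriction to $\Sigma$ of the sum of two vector
fields on $T^*M\setminus0$. The first is the Hamiltonian field of $|p|_h$,
which preserves $|p|_h$. The second is the cotangent lift of $W$, along which
the derivative of $\log|p|_h$ is $-\rho$. Hence $Xu=-\rho\circ\pr$, and
Theorem~\ref{cohom} gives $\rho=0$.

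So the flow of $W$ preserves both $h$ and $W$, and $Z=-W$ is a Killing field of
$F$. On $\Sigma$ we have $1+J_Z=|p|_h>0$. By Lemma~\ref{change}, the metric
with data $(h,0)$ is wiedersehen. It is Riemannian, hence it is the unit round
metric.
\end{proof}

We apply this to the spacetimes studied in \cite{SaSaWo26}. Their conformal
completion is a slab $[0,\tau]\times M$ with a standard stationary metric
$\bar g$ (see \cite[Eq.~(1.4) and Lemma 2.3]{SaSaWo26}). The physical metric is
$g=\Omega^{-2}\bar g$ on the interior, where $\Omega$ is a defining function
for the boundary, not necessarily independent of $t$. Past and future infinity
are the spacelike hypersurfaces
\[
\mathcal I^-=\{0\}\times M,\qquad\mathcal I^+=\{\tau\}\times M .
\]
The spacetime has the {\em focusing property} if, for every
$p\in\mathcal I^-$, all future light rays from $p$ end at one point
$q\in\mathcal I^+$, and $q\notin I^+(p)$.

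\begin{remark}\label{umbilic}
In \cite[Definition 1.1]{SaSaWo26} it is required that $\Ric_g=ng+O(\Omega)$.
We understand this, as usual, in frames that are regular up to the boundary. It
then implies that $\mathcal I^-$ is totally umbilic for $\bar g$. Indeed, in
dimension $n+1$ the trace-free parts of the Ricci tensors are related by
\[
\Ric^\circ_g=\Ric^\circ_{\bar g}
+(n-1)\,\Omega^{-1}\big(\bar\nabla^2\Omega\big)^\circ .
\]
So $\bar\nabla^2\Omega$ is a multiple of $\bar g$ on the boundary as soon as
$\Ric^\circ_g=o(\Omega^{-1})$. Umbilicity is the only consequence of the
asymptotic condition that we need.
\end{remark}

\begin{theorem}\label{desitter}
Let $\bar g$ be a standard stationary metric on $[0,\tau]\times M$. Assume that
$\mathcal I^-$ is totally umbilic and that the focusing property holds. Then
$([0,\tau]\times M,\bar g)$ is conformally diffeomorphic to the region
$[0,\pi]\times S^n$ of the Einstein static universe. In particular, its
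interior is conformal to de Sitter spacetime.
\end{theorem}
\begin{proof}
The hypotheses are conformally invariant. After a conformal change and a
rescaling of $t$, we may assume that $\tau=\pi$ and that $\bar g$ is the
restriction of a metric $g_{h,W}$ as in \eqref{spacetime}. Since $t$ increases
along future-pointing causal curves, the focusing property is condition
\eqref{focus}. So the Fermat metric is wiedersehen.

The future unit normal to $\mathcal I^-$ is $\partial_t+W$, the induced metric
is $h$, and the second fundamental form is $\frac12\Lie_Wh$ up to sign. Thus
umbilicity means that $W$ is a conformal vector field of $h$. By
Theorem~\ref{isotropic}, $h$ is the unit round metric and $W$ is a Killing
field. Lemma~\ref{change}(1), with $Z=-W$, gives an isometry from $\bar g$ to
$-\de t^2+h$ on $[0,\pi]\times S^n$. Finally, de Sitter spacetime is
$(0,\pi)\times S^n$ with the metric $(-\de t^2+h)/\sin^2t$.
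\end{proof}

\begin{remark}
In \cite[Theorem 1.5]{SaSaWo26} the same conclusion is obtained under the
further hypothesis that $\sigma$ is an involution. That hypothesis does not
follow from the others, as the Katok metrics show. By the proof above, it holds
precisely when $W=0$.
\end{remark}

\subsection{Non-resonant metrics}
We now make no assumption on the wind. To each closed geodesic $\gamma$ of a
wiedersehen metric we attach the number
\[
a(\gamma)=\frac{2\pi}{L(\gamma)}-1\in(-1,1).
\]

\begin{definition}\label{defnonres}
A wiedersehen metric is {\em non-resonant} if no linear combination of the
numbers $a(\gamma)$, with integer coefficients, is a non-zero integer.
\end{definition}

\begin{remark}
If $\sigma^2=\id$, then all geodesics are closed of length $2\pi$, and the
metric is non-resonant. At the other extreme, consider a Katok metric whose
wind rotates $r=\lfloor(n+1)/2\rfloor$ orthogonal planes of $\R^{n+1}$ with
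angular velocities $a_1,\dots,a_r$. If $1,a_1,\dots,a_r$ are rationally
independent, there are exactly $2r$ closed geodesics, of lengths
$2\pi/(1\pm a_j)$ (see \cite{Ziller83}). So the numbers $a(\gamma)$ are the
$\pm a_j$, and the metric is non-resonant. In particular, almost every Katok
metric is non-resonant.
\end{remark}

The theorem will be deduced from the following criterion. We use the notation
introduced before Lemma~\ref{axes}.

\begin{proposition}\label{criterion}
Let $F$ be a wiedersehen Randers metric and let $G$ be a compact abelian group
of isometries of $F$ containing $\sigma$. Assume that there exists $Z\in\lt$
such that
\begin{equation}\label{balance}
1+J_Z=\frac{L(\gamma)}{2\pi}\qquad\text{on every axis }\gamma .
\end{equation}
Then there are a Katok metric $F_0$, a diffeomorphism $\chi\colon M\to S^n$ and
a function $f$ on $M$ such that $F=\chi^*F_0+\de f$. Moreover, $g_{h,W}$ is
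conformal to the Einstein static universe.
\end{proposition}
\begin{proof}
By \eqref{balance}, $1+J_Z>1/2$ on every axis. Lemma~\ref{axes}, applied with
$L=0$ and $N=\Sigma$, gives $1+J_Z\geq1/2$ on the whole of $\Sigma$. So
Lemma~\ref{change} yields a wiedersehen Randers metric $\tilde F$, with
antipodal map $\tilde\sigma=\psi_\pi\circ\sigma\in G$. As $G$ is abelian, it
preserves $Z$, and hence it acts by isometries of $\tilde F$.

We claim that $\tilde\sigma^2=\id$. Otherwise, by Lemma~\ref{short}, the
time-$L$ map of $\tilde X$ has a fixed point for some $L\in(\pi,2\pi)$.
Applying Lemma~\ref{axes} to $\tilde F$ and $G$, we find an axis $\gamma$ of
$\tilde F$ whose least period is at most $L$. Both $\tilde X$ and $\hat Z$ are
tangent to the $T$-invariant circle $\gamma$. Then so is $X=\tilde X-\hat Z$,
and $\gamma$ is an axis of $F$ as well. By \eqref{axis}, we have
$\tilde X=(1+J_Z)X$ along $\gamma$. The least period of $\gamma$ for $\tilde X$
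is therefore
\[
\frac{L(\gamma)}{1+J_Z}=2\pi>L,
\]
a contradiction. This proves the claim.

By Proposition~\ref{involutive}, $\tilde F=\tilde\alpha+\de f$, where
$\tilde\alpha$ is the norm of a unit round metric $h_0$. The flow $\psi_t$
preserves $\tilde F$, hence it preserves $h_0$ and $\de f$. Thus $Zf$ is
constant, and it vanishes because $M$ is compact. The metrics $g_{h,W+Z}$ and
$-(\de t-\de f)^2+h_0$ have the same light cones, so they are conformal.
Composing $\Psi$ with the change of time $s=t-f$, we get a conformal
diffeomorphism
\[
\Theta(t,x)=\big(t-f(x),\psi_t(x)\big)
\]
from $g_{h,W}$ onto the Einstein static universe $-\de s^2+h_0$.

The map $\Theta$ sends the timelike field $\partial_t$ to $\partial_s+Z$, so
$|Z|_{h_0}<1$. Let $F_0$ be the Katok metric with data $(h_0,-Z)$. As in
Lemma~\ref{change}(1), the map $(s,y)\mapsto(s,\psi_{-s}(y))$ is an isometry
from $-\de s^2+h_0$ to $g_{h_0,-Z}$. Its composition with $\Theta$ is
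\[
(t,x)\mapsto\big(t-f(x),\chi(x)\big),\qquad\chi(x)=\psi_{f(x)}(x).
\]
Here $\chi$ is a diffeomorphism, with inverse $x\mapsto\psi_{-f(x)}(x)$. The
composition is conformal and preserves the time orientation. Hence it maps the
future-pointing lightlike vector $(F(v),v)$ to a future-pointing lightlike
vector of $g_{h_0,-Z}$. This says that $F(v)-\de f(v)=F_0(\de\chi(v))$.
\end{proof}

\begin{theorem}\label{nonresonant}
Let $F$ be a non-resonant wiedersehen Randers metric on a manifold of dimension
$n\geq2$. Then $F$ is isometric to the sum of a Katok metric and an exact
one-form, and the spacetime \eqref{spacetime} is conformal to the Einstein
static universe.
\end{theorem}
\begin{proof}
Let $G$ be the closure of the group generated by $\sigma$ in the isometry group
of $F$. It is a compact abelian Lie group. By \eqref{halfperiod}, $\sigma_*$
acts on each closed orbit $\gamma\cong\R/L(\gamma)\Z$ of $X$ as the translation
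by $\pi$. By continuity, the whole of $G$ acts on $\gamma$ by translations. So
every closed orbit is an axis, and it defines a character
$\kappa_\gamma\colon G\to\R/\Z$. Let $w_\gamma\in\lt^*$ be the differential of
$\kappa_\gamma$. By \eqref{halfperiod} and \eqref{axis},
\begin{equation}\label{character}
\kappa_\gamma(\sigma^2)=\frac{2\pi}{L(\gamma)}\equiv a(\gamma)\pmod\Z,
\qquad w_\gamma(Z)=\frac{J_Z|_\gamma}{L(\gamma)}.
\end{equation}
Thus \eqref{balance} is the linear system
\begin{equation}\label{system}
2\pi\,w_\gamma(Z)=-a(\gamma)\qquad\text{for all closed geodesics }\gamma,
\end{equation}
in the unknown $Z\in\lt$. As $\lt$ has finite dimension, the system has a
solution provided that every finite linear relation among the $w_\gamma$ is
also satisfied by the $a(\gamma)$. The $w_\gamma$ lie in the weight lattice of
$T$, so it is enough to consider relations with integer coefficients.

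Assume that $\sum_ik_iw_{\gamma_i}=0$, with $k_i\in\Z$. The character
$\kappa=\sum_ik_i\kappa_{\gamma_i}$ is then trivial on $T$. Since $G/T$ is
finite, $m\kappa=0$ for some integer $m\geq1$. Evaluating at $\sigma^2$ and
using \eqref{character}, we get
\[
\sum_imk_i\,a(\gamma_i)\in\Z .
\]
By non-resonance this integer is zero, so $\sum_ik_ia(\gamma_i)=0$. Hence
\eqref{system} has a solution, and Proposition~\ref{criterion} applies.
\end{proof}

\begin{remark}
The exact form cannot be omitted. If $\alpha$ is the round norm and $f$ is an
even function on $S^n$ with $\|\de f\|_\alpha<1$, then $\alpha+\de f$ is a
non-resonant wiedersehen metric. Its antipodal map is an involution, so it is a
Katok metric only if $f$ is constant. In Lorentzian terms, adding $\de f$
amounts to a change of the slice $t=0$. Theorem~\ref{nonresonant} also shows
that, in Theorem~\ref{desitter}, umbilicity can be replaced by non-resonance.
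The conclusion is then that the slab is conformal to a region of the Einstein
static universe bounded by two spacelike graphs.
\end{remark}

\begin{remark}\label{open}
We do not know whether Theorem~\ref{nonresonant} holds for all resonant
metrics. The typical case that escapes our arguments is that of an antipodal
map of finite order greater than two, with a wind that is not conformal. The
group generated by $\sigma$ then provides no Killing field at all. As far as
the conformal type of \eqref{spacetime} is concerned, the whole problem reduces
to antipodal maps of finite order. Indeed, the elements of finite order are
dense in $G$, so Lemma~\ref{change} with a suitable small $Z\in\lt$ replaces
$\sigma$ by one of them without changing the spacetime.
\end{remark}

\end{document}
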